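# Optimal CLT for High-dimensional $m$-dependent Data with Arbitrary Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound of order $m\log^{3/2}(ep)/\sqrt n$ over hyper-rectangles for sums of $n$ bounded $m$-dependent random vectors in $\mathbb R^p$. Only the coordinate variances of the sum are normalized. Its covariance may be singular, the sequence need not be stationary, and nothing is assumed about the variances of partial sums. The bound is optimal up to a universal constant in $n$, $m$, $p$ and the Gaussian width. We also obtain the optimal rate under a moment of any order $q>2$. The main tool is a Stein inequality for $1$-dependent sums whose error is measured against the covariance of the sum itself.

## 1. Introduction

Since the work of Chernozhukov, Chetverikov and Kato (2013), it has been known that the central limit theorem over hyper-rectangles can hold in dimensions far larger than the sample size. For independent summands its accuracy is now known exactly. Let $X_1,\dots,X_n$ be centered random vectors in $\mathbb R^p$, and let $Y_1,\dots,Y_n$ be centered jointly Gaussian vectors with the same covariance structure. Write $\mathcal R_p$ for the class of hyper-rectangles, and set

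$$
\mu\equiv\sup_{A\in\mathcal R_p}\Big|\mathbb P\Big(\sum_iX_i\in A\Big)-\mathbb P\Big(\sum_iY_i\in A\Big)\Big|.
$$

Suppose that the coordinates of $n^{-1/2}\sum_iX_i$ have variance one and that $\|X_i\|_\infty\le B$. For independent summands, He and Cheng (2026) proved that

$$
\mu\le \frac{CB\,g\log(ep)}{\sqrt n},\qquad g\equiv\mathbb E\Big\|n^{-1/2}\sum_iY_i\Big\|_\infty\le\sqrt{2\log(2p)}. \tag{1.1}
$$

Chernozhukov, Chetverikov, Kato and Koike (2026, henceforth CCKK) give matching lower bounds.

For $m$-dependent summands, Bong, Kuchibhotla and Rinaldo (2023, henceforth BKR) obtained the rate $n^{-1/2}$ up to logarithms. In the bounded case their bound has order

$$
\frac{m^2\,\log^{3/2}(ep)\,\sqrt{\log(pn/m)}\,\log(en/m)}{\sqrt n}. \tag{1.2}
$$

It assumes that the conditional covariances of all partial sums are uniformly non-degenerate. In this paper we remove that assumption and show that every $m$-dependent sequence normalized as above satisfies

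$$
\mu\le \frac{C\,mB\,g\log(ep)}{\sqrt n}. \tag{1.3}
$$

We note the following.

- None of the assumptions (MIN-VAR), (MIN-EV) and (VAR-EV) of BKR is needed. The matrix $\sum_i\mathrm{Var}[X_i]$ may exceed $\mathrm{Var}[\sum_iX_i]$ by an arbitrary factor, in any direction.
- Compared with (1.2), the factor $m^2$ becomes $m$ and the two additional logarithmic factors disappear. No further improvement is possible; see Remark 2.4.
- Under a moment of order $q>2$ we obtain the rate $g\,(m\log(ep))^{1-1/q}n^{-1/2+1/q}$. This is optimal when the covariance is unrestricted.
- The results hold under the $m$-ring dependence introduced by BKR.

The obstacle is cancellation. For independent summands, a remainder that is quadratic in $X_i$ can be summed against $\sum_i\mathrm{Var}[X_i]$, which is the covariance of the sum. Under $1$-dependence a linear form in $X_i$ may be almost telescoping, and this summation fails. We replace the summands by forward and backward martingale differences, whose variances do add up correctly. What is left is a local prediction error. Its conditional covariance turns out to be the conditional mean of a bounded vector times a martingale difference. The geometric mean of two positive matrices converts this identity into the Stein inequality of Proposition 4.3, which is the main new ingredient.

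Section 2 states the results and compares them with earlier ones, and Section 3 discusses what remains open. Section 4 contains the main steps of the proof. The appendices complete it.

### 1.1 Related work

For independent summands with non-degenerate covariance, rates close to $n^{-1/2}$ are due to Fang and Koike (2021), Lopes (2022), Kuchibhotla and Rinaldo (2020) and Chernozhukov, Chetverikov and Koike (2023). Aronow and Lopatto (2026) removed the last factor $\log n$. Unrestricted covariances were treated by Gao and Zhang (2026), Lopes and Masini (2026), CCKK, and He and Cheng (2026).

For general $m$-dependent sequences, Chang, Chen and Wu (2024) obtained the rate $n^{-1/6}$ up to logarithms. Under non-degeneracy, Fang and Koike (2021) obtained $n^{-1/4}$ and BKR obtained $n^{-1/2}$, again up to logarithms. Jirak, Peer and Wu (2026) extended (1.1) to stationary causal functions of i.i.d. innovations, and Su and Sun (2026) studied martingales under conditions on the predictable quadratic variation.

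The analytic part of our proof follows He and Cheng. From them we take the quadratic forms of Section 4.2, the implicit entropy correction, the treatment of a radial derivative by normal sectors, and the separate handling of small interpolation times. The normal sectors go back to Nazarov (2003), and the logistic smoothing is that of CCKK. Integrating a heat derivative with its sign, as in Lemma 4.9, is a device also used by Jirak, Peer and Wu. The martingale differences are those of Gordin (1969). We prove all of these ingredients in the form we need.

## 2. High-dimensional Berry–Esseen bound for $m$-ring dependent random samples with arbitrary covariance matrices

### 2.1 Setting and assumptions

Let $X_1,\dots,X_n$ be centered and square integrable, and let $m\ge1$. The sequence is *$m$-dependent* if $(X_i)_{i\le a}$ and $(X_i)_{i>a+m}$ are independent for every $a$. It is *$m$-ring dependent* if $(X_i)_{i\in I}$ and $(X_i)_{i\in I'}$ are independent whenever

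$$
\min\{|i-i'|,\ n-|i-i'|\}>m\qquad\text{for all } i\in I,\ i'\in I'.
$$

The first property implies the second.

Our only assumption on the covariance is that $\sigma_k^2\equiv n^{-1}\mathrm{Var}[\sum_iX_{i,k}]>0$ for each $k\le p$. Put

$$
\|x\|_\sigma\equiv\max_k\frac{|x_k|}{\sigma_k},\qquad g\equiv\mathbb E\Big\|n^{-1/2}\sum_iY_i\Big\|_\sigma,
$$

so that $\sqrt{2/\pi}\le g\le\sqrt{2\log(2p)}$. The letter $C$ denotes universal constants.

### 2.2 Main results

**Theorem 2.1.** *If $X_1,\dots,X_n$ are $m$-ring dependent and $\|X_i\|_\sigma\le B$ almost surely for all $i$, then*

$$
\mu\le \frac{C\,mB\,g\log(ep)}{\sqrt n}\le \frac{C'\,mB\log^{3/2}(ep)}{\sqrt n}.
$$

Unbounded summands cost a tail second moment.

**Theorem 2.2.** *If $X_1,\dots,X_n$ are $m$-ring dependent, then for every $u>0$,*

$$
\mu\le\frac{Cg}{\sqrt n}\Big\{mu\log(ep)+\frac1u\sum_{i=1}^n\mathbb E\big[\|X_i\|_\sigma^2\,\mathbf 1\{\|X_i\|_\sigma>u\}\big]\Big\}.
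$$

**Corollary 2.3.** *Let $X_1,\dots,X_n$ be $m$-ring dependent.*

1. *If $q>2$ and $\bar\nu_q\equiv n^{-1}\sum_i\mathbb E\|X_i\|_\sigma^q$, then*
$$
\mu\le C g\,(m\log(ep))^{1-1/q}\,\bar\nu_q^{1/q}\,n^{-1/2+1/q}.
$$
2. *If $\alpha>0$ and $\mathbb E\exp(|X_{i,k}/(B\sigma_k)|^\alpha)\le2$ for all $i,k$, then*
$$
\mu\le C_\alpha\, mBg\log(ep)\log^{1/\alpha}(epn)/\sqrt n .
$$

These follow by taking $u=\{n\bar\nu_q/(m\log(ep))\}^{1/q}$ and $u=B\{2\log(epn)\}^{1/\alpha}$, respectively.

**Remark 2.4 (Optimality).** CCKK (Theorem 4) construct $N$ i.i.d. vectors $\zeta_i$ with unit variances and $\|\zeta_i\|_\infty\le B_0$ for which $\mu\ge cB_0g\log(ep)/\sqrt N$. Their construction applies along sequences with $B_0\ge2$ and $p\to\infty$ for which this rate tends to zero. The width $g$ may have any order between $1$ and $\sqrt{\log p}$.

Put $n=mN$ and $X_i=\zeta_{\lceil i/m\rceil}/\sqrt m$. This sequence is $m$-dependent, with $\sigma_k=1$ and $B=B_0/\sqrt m$. It has the same values of $\mu$ and $g$ as the $\zeta_i$. Hence

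$$
\mu\ge c\,mBg\log(ep)/\sqrt n .
$$

In the same regimes, Theorem 7(i) of CCKK gives examples with $\mathbb E\|\zeta_i\|_\infty^q\le B_0^q$ and $\mu\ge c_qB_0g\log^{1-1/q}(ep)N^{-1/2+1/q}$. The same repetition shows that Corollary 2.3(1) is optimal for each fixed $q>2$.

### 2.3 Comparisons with the existing literature

#### 2.3.1 Independent summands

With $m=1$, Theorems 2.1 and 2.2 contain Theorem 1.1 and Corollary 1.3 of He and Cheng. Thus $1$-dependence costs only a constant factor, even when it produces heavy cancellation.

#### 2.3.2 $m$-dependent summands

Write $\underline\sigma^2$ for the lower bound on conditional eigenvalues in (MIN-EV), and $\bar L_3$ for the average marginal third moment. The bounds of BKR contain a term proportional to $m^2\bar L_3/\underline\sigma^2$, whatever moments are available. For bounded summands, Theorem 2.1 has no $\underline\sigma$ and is linear in $m$. If $B$ is bounded, it gives $\mu\to0$ when $m^2\log^3(ep)=o(n)$. By contrast, (1.2) needs $m^4\log^4(ep)=o(n)$ and further logarithmic factors. Corollary 2.3(2) removes $\underline\sigma$ and a factor $m$ in the sub-Weibull case as well.

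With only finitely many moments, the two results are complementary. BKR retain the rate $n^{-1/2}$ under (MIN-EV). Remark 2.4 shows that some condition of that kind is necessary for this rate, and Corollary 2.3(1) gives the exact rate without one.

The theorem of Jirak, Peer and Wu requires stationarity and a representation through independent innovations. We need neither. In particular, we cover $1$-dependent sequences that are not block factors of any length (Burton, Goulet and Meester, 1993).

## 3. Discussion

For bounded summands, and for summands with a given moment of the maximum norm, the results above determine the worst-case error under $m$-dependence up to a constant. We have not obtained a single bound that also recovers the rate $n^{-1/2}$ of BKR for heavy tails under non-degeneracy.

Our proof uses the linear order of the indices through two filtrations. Whether (1.3) holds for every dependency graph of maximum degree $m$, with no condition on the covariance, is left open.

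## 4. Proof techniques

Throughout this section, $\xi_1,\dots,\xi_n$ are centered $1$-dependent vectors in $\mathbb R^d$ with $\|\xi_i\|_\infty\le\delta$. We write $S=\sum_i\xi_i$ and $\Sigma=\mathrm{Var}[S]$. Appendix A reduces both theorems to the following statement.

**Proposition 4.1.** *Let $d\ge2$, and let $\Sigma$ be positive definite with unit diagonal. Let $Z\sim N(0,\Sigma)$, $g=\mathbb E\|Z\|_\infty$ and $L=\log(ed)$. Then*

$$
\rho\equiv\sup_{b\in\mathbb R^d}|\mathbb P(S\le b)-\mathbb P(Z\le b)|\le C\delta gL.
$$

For matrices we write $A[u,v]=u^\top Av$, $A[v]=A[v,v]$ and $A:A'=\mathrm{tr}(A^\top A')$. We also write $|v|_\Sigma=\Sigma[v]^{1/2}$ and $\Delta_\Sigma=\Sigma:\nabla^2$. The symbol $\partial_v$ is the derivative in direction $v$, and $\Sigma_j$ is the $j$-th column of $\Sigma$.

### 4.1 A Stein inequality for $1$-dependent sums

In this subsection $d\ge1$ and $\Sigma$ is arbitrary. Put $\xi_i=0$ for $i\notin[1,n]$, $\mathcal F_k=\sigma(\xi_i:i\le k)$ and $\mathcal G_k=\sigma(\xi_i:i\ge k)$. Define

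$$
M_k=\mathbb E[S|\mathcal F_k],\quad M_k'=\mathbb E[S|\mathcal G_k],\quad D_k=M_k-M_{k-1},\quad D_k'=M_k'-M_{k+1}'.
$$

Since $M_k=\sum_{i\le k}\xi_i+\mathbb E[\xi_{k+1}|\mathcal F_k]$, we have $\|D_k\|_\infty\le3\delta$, and likewise for $D_k'$. The matrices

$$
N=\sum_kD_kD_k^\top,\qquad N'=\sum_kD_k'D_k'^\top
$$

both have mean $\Sigma$. Let $\bar N=N+N'+\Sigma$.

**Lemma 4.2.** *Let $\mathcal O_k=\mathcal F_k\vee\mathcal G_{k+5}$, $S_k=M_k+M'_{k+5}$ and $\eta_k=S-S_k$. Put*

$$
u_k=D_{k+1}+D_{k+2},\quad z_k=\xi_{k+1}+\xi_{k+2},\quad u_k'=D'_{k+3}+D'_{k+4},\quad z_k'=\xi_{k+3}+\xi_{k+4}.
$$

*Then $\|\eta_k\|_\infty\le6\delta$, $\mathbb E[\eta_k|\mathcal O_k]=0$, and*

$$
\mathbb E[\eta_k\eta_k^\top|\mathcal O_k]=\mathbb E[u_kz_k^\top+u_k'z_k'^\top|\mathcal O_k], \tag{4.1}
$$

$$
V_k\equiv\mathrm{Var}[S|\mathcal F_k]-\mathbb E\,\mathrm{Var}[S|\mathcal F_k]=\mathbb E[u_kz_k^\top|\mathcal F_k]-\mathbb E[u_kz_k^\top]. \tag{4.2}
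$$

*Proof.* Let $b\ge a+3$ and $a<i<b$. If $i\le b-2$, then $\mathcal F_i$ is independent of $\mathcal G_b$. If $i=b-1$, then $\mathcal G_i$ is independent of $\mathcal F_a$. Therefore

$$
\mathbb E[S|\mathcal F_a\vee\mathcal G_b]=M_a+M_b'\qquad(b\ge a+3).
$$

This gives $\mathbb E[\eta_k|\mathcal O_k]=0$, and also

$$
\mathbb E[\eta_k|\mathcal F_{k+2}\vee\mathcal G_{k+5}]=u_k,\qquad \mathbb E[\eta_k|\mathcal F_k\vee\mathcal G_{k+3}]=u_k'.
$$

Next, $\eta_k=z_k+z_k'-\mathbb E[\xi_{k+1}|\mathcal F_k]-\mathbb E[\xi_{k+4}|\mathcal G_{k+5}]$. This bounds $\eta_k$ and shows that

$$
\mathbb E[\eta_k\eta_k^\top|\mathcal O_k]=\mathbb E[\eta_k(z_k+z_k')^\top|\mathcal O_k].
$$

The vectors $z_k$ and $z_k'$ are measurable for $\mathcal F_{k+2}$ and $\mathcal G_{k+3}$, respectively, so (4.1) follows.

Finally, $S-M_k=\eta_k+M'_{k+5}$ gives $\mathrm{Var}[S|\mathcal F_k]=\mathbb E[\eta_k\eta_k^\top|\mathcal F_k]+\mathrm{Var}[M'_{k+5}]$. Since $u_k'z_k'^\top$ is independent of $\mathcal F_k$, we obtain (4.2). ∎

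Call a $C^1$ field $Q(x)$ of positive semidefinite matrices *regular at scale $r$* if, for all $x,u,v,z$,

$$
\max\{|\partial_zQ[u,v]|,\ |\partial_vQ[u,z]|\}\le r^{-1}\|z\|_\infty\sqrt{Q[u]Q[v]}.
$$

Such a field satisfies $Q(x')\preceq e^{\|x'-x\|_\infty/r}Q(x)$.

**Proposition 4.3 (Stein inequality).**

1. *If $Q$ is regular at a scale $r\ge C\delta$, then $\mathbb E[Q(S):\bar N]\le6\,\mathbb E[Q(S):\Sigma]$.*
2. *Let $G:\mathbb R^d\to\mathbb R^d$ be $C^2$, and let $\kappa\ge1$. Let $Q(x)\succeq0$ and $\lambda_j(x,u)\ge0$ be continuous, with $\sum_j\lambda_j(x,u)\le Q(x)[u]$. Suppose that, whenever $\|x'-x\|_\infty\le9\delta$,*
$$
Q(x')\preceq\kappa Q(x),\qquad |u\cdot\partial_v\partial_zG(x')|^2\le Q(x)[v]\sum_j\lambda_j(x,u)z_j^2. \tag{4.3}
$$
*Then*
$$
\big|\mathbb E[S\cdot G(S)-\Sigma:\nabla G(S)]\big|\le C\kappa\delta\,\mathbb E[Q(S):\bar N].
$$

*Proof.* **Replacing $N$ by $\Sigma$.** Let $\mathcal H$ be a $C^1$ matrix field such that, for $\|x'-x\|_\infty\le9\delta$,

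$$
\max\{|\partial_z\mathcal H(x')[u,v]|,\ |\partial_v\mathcal H(x')[u,z]|\}\le\|z\|_\infty\sqrt{Q(x)[u]\,Q(x)[v]}. \tag{4.4}
$$

Put $\mathcal E=\delta\,\mathbb E[Q(S):\bar N]$. We claim that

$$
|\mathbb E[\mathcal H(S):(N-\Sigma)]|\le C\mathcal E. \tag{4.5}
$$

By time reversal, the same then holds for $N'$.

Write $N-\Sigma=\sum_k(D_kD_k^\top-\mathbb ED_kD_k^\top)$. In the $k$-th term, replace $\mathcal H(S)$ by $\mathcal H(S_{k-1})$. By the first bound in (4.4), the total cost is at most $6\mathcal E$.

By the law of total variance, $D_kD_k^\top-\mathbb ED_kD_k^\top$ and $V_{k-1}-V_k$ have the same conditional mean given $\mathcal F_{k-1}$. The same is true given $\mathcal O_{k-1}$, because $\mathcal G_{k+4}$ is independent of $\mathcal F_k$. Since $V_0=V_n=0$, summation by parts leaves

$$
\sum_k\mathbb E\big[(\mathcal H(S_k)-\mathcal H(S_{k-1})):V_k\big]=\sum_k\mathbb E\big[(\mathcal H(S_k)-\mathcal H(S_{k-1})):(u_kz_k^\top-\mathbb Eu_kz_k^\top)\big].
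$$

Here we used (4.2) and the independence of $\mathcal F_{k+2}$ and $\mathcal G_{k+4}$.

Now $S_k-S_{k-1}=D_k-D'_{k+4}$. Apply the second bound in (4.4) with $v=D_k-D'_{k+4}$ and with $(u,z)$ equal to $(u_k,z_k)$ or an independent copy. Each term is then at most $\delta\{Q(S)[u]+Q(S)[v]\}$. Summing over $k$ proves (4.5).

**Proof of (1).** The field $\mathcal H=Q$ satisfies (4.4) with $eQ/r$ in place of $Q$. Hence

$$
\mathbb E[Q(S):\bar N]\le3\,\mathbb E[Q(S):\Sigma]+C(\delta/r)\,\mathbb E[Q(S):\bar N].
$$

Both sides are finite because $S$ is bounded, so the last term can be absorbed.

**Proof of (2).** We use the geometric mean $\Lambda\#Q$ of two positive semidefinite matrices (Pusz and Woronowicz, 1975; Ando, 1979). It is the largest symmetric matrix $H$, in the semidefinite order, such that

$$
H[z,v]^2\le\Lambda[z]\,Q[v]\qquad\text{for all }z,v.
$$

It is a Borel function of $(\Lambda,Q)$. Let

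$$
H_k=\mathrm{diag}(\lambda_j(S_k,D_k))\,\#\,Q(S_k),
$$

which is $\mathcal O_k$-measurable. By (4.3) and maximality, the Hessian of $x\mapsto D_k\cdot G(x)$ lies between $-H_k$ and $H_k$ on the whole segment from $S_k$ to $S$. The linear Taylor term has mean zero, since $\mathbb E[\eta_k|\mathcal O_k]=0$. So (4.1) gives

$$
\begin{aligned}
|\mathbb E[D_k\cdot(G(S)-G(S_k))]|&\le\tfrac12\mathbb EH_k[\eta_k]=\tfrac12\mathbb E\big(H_k[u_k,z_k]+H_k[u_k',z_k']\big)\\
&\le\delta\,\mathbb E\Big[Q(S_k)[D_k]^{1/2}\big(Q(S_k)[u_k]^{1/2}+Q(S_k)[u_k']^{1/2}\big)\Big].
\end{aligned}
$$

The sum of these errors over $k$ is at most $C\kappa\mathcal E$.

Next, $S_k-D_k$ is measurable for $\mathcal F_{k-1}\vee\mathcal G_{k+5}$, so $\mathbb E[D_k\cdot G(S_k-D_k)]=0$. Consequently

$$
\mathbb E[D_k\cdot G(S_k)]=\int_0^1\mathbb E\,\nabla G(S_k-sD_k)[D_k]\,ds.
$$

This is within $9\delta\,\mathbb EQ(S)[D_k]$ of $\mathbb E\nabla G(S)[D_k]$. Since $S=\sum_kD_k$, we have shown that

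$$
|\mathbb E[S\cdot G(S)]-\mathbb E[\nabla G(S):N]|\le C\kappa\mathcal E .
$$

Finally, (4.3) implies (4.4) for $\mathcal H=\nabla G$, and (4.5) completes the proof. ∎

We need three consequences.

**Lemma 4.4.** *Let $v\in\mathbb R^d$.*

1. *For $x>0$, $\ \mathbb P\{|v\cdot S|>C(\sqrt{\Sigma[v]x}+\delta\|v\|_1x)\}\le2e^{-x}$.*
2. *For integers $r\ge1$, $\ \|\bar N[v]\|_{L^r}\le Cr(\Sigma[v]+\delta^2\|v\|_1^2)$.*
3. *If $d=2$, $\Sigma=\mathrm{Id}$ and $r\ge C\delta$, then $\sup_a\mathbb P(|S-a|\le r)\le Cr^2$.*

### 4.2 Smoothing

From here on we work in the setting of Proposition 4.1. Let $K$ be a large universal constant, to be fixed at the end. **The constants $C$ do not depend on $K$.** Put

$$
h=K^3\delta,\qquad w=hL,\qquad g_*=g+\rho/w,\qquad t_*=(ed)^{-100}.
$$

We may assume $w\le1$, since otherwise the proposition is trivial. We use Gaussian anti-concentration in the form of He and Cheng (2026, Lemma 3.1): for every $b$ and every interval $\mathsf I$,

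$$
\mathbb P\{\max_j(Z_j-b_j)\in\mathsf I\}\le4g|\mathsf I|. \tag{4.6}
$$

Let $E_0,\dots,E_d$ be standard exponential variables and let $\zeta$ be standard logistic. Take these variables, $Z$ and the $\xi_i$ to be independent of one another. Set $\tau_j=h\log(E_j/E_0)+w\zeta$, and for $0\le t\le1$ define

$$
f(t,x)=\mathbb P\{\max_j(x+\sqrt tZ-\tau)_j>0\},\qquad x_t=\sqrt{1-t}\,S-b,\qquad F(t)=\mathbb Ef(t,x_t).
$$

Then $\partial_tf=\frac12\Delta_\Sigma f$. We write

$$
f_j=\partial_jf>0,\qquad \varphi=\sum_jf_j,\qquad I_j=\frac{\nabla f_j\nabla f_j^\top}{f_j},\qquad J_j=2I_j-\nabla^2f_j .
$$

Let $I=\sum_jI_j$ and $J=\sum_jJ_j$. Script letters denote traces against $\Sigma$, as in $\mathcal J_j=\Sigma:J_j$. Thus

$$
\mathcal J=2\mathcal I-\Delta_\Sigma\varphi. \tag{4.7}
$$

For $j\ne l$, put $W_{jl}=-\partial_lf_j\ge0$, $\theta_{jl}=\arccos\Sigma_{jl}$ and $\Omega_{jl}=W_{jl}\sin\theta_{jl}$.

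**Lemma 4.5.**

1. *There is a nonnegative matrix $\mathsf P=\mathsf P(t,x)$, with row sums at most one and $f_j\mathsf P_{jl}=f_l\mathsf P_{lj}$, such that*
$$
|\partial_lf_j|\le\frac3hf_j\mathsf P_{jl},\qquad J_j[z]\le\frac{21}{h^2}f_j\sum_l\mathsf P_{jl}z_l^2 .
$$
*Moreover, $J_j[\mathbf 1]\le3f_j/w^2$.*
2. *We have $I_j\preceq J_j$, $\ \pm\nabla^2f_j\preceq J_j$, and $\pm\partial_z\nabla^2f_j\preceq Ch^{-1}\|z\|_\infty J_j$. The fields $J_j$, $J$ and $\mathrm{diag}(f_j)$ are regular at scale $h/C$. Under a shift of $x$ of maximum norm at most $2h$, each of $f_j$, $\mathsf P_{jl}$ and $J_j$ changes by a factor of at most $C$.*
3. *Let $t>0$, and let $(\Psi,\bar\Psi)$ be $(f_j,t^{-1/2})$ or $(\Omega_{jl},t^{-1})$. Then $\Psi\le\bar\Psi$ and*
$$
|\nabla\Psi|_\Sigma\le Ct^{-1/2}\,\Psi\sqrt{\log(e\bar\Psi/\Psi)} .
$$

**Lemma 4.6.** *We have $\rho\le2\sup_b|F(1)-F(0)|+Cgw$. If $y$ is a function of $S$ with $\|y-x_t\|_\infty\le2w$, then for all $s\ge0$,*

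$$
\mathbb P\{|\max_j(y+\sqrt tZ-\tau)_j|\le s\}\le Cg_*(s+w),\qquad \mathbb E\varphi(t,y)\le Cg_*.
$$

It remains to bound the increments of $F$ on $[t_*,1]$ and on $[0,t_*]$.

### 4.3 The case $t\ge t_*$

Let $\gamma=t_*^5$ and $|a|\le K\delta$. Define $y=y(t,x,a)$ and $U=U(t,x,a)$ by

$$
y_j=x_j-a\log(f_j(t,y)+\gamma),\qquad U=f(t,y)+a\sum_j\big\{f_j-\gamma\log(1+f_j/\gamma)\big\}(t,y). \tag{4.8}
$$

Write $T=\nabla_xy$, $\ R=\mathrm{diag}(1/(f_j(t,y)+\gamma))$, $\ H_s=\nabla^2f(t,y+s\mathbf 1)$ and $H=H_0$.

**Lemma 4.7.** *For $t\in[t_*,1]$, (4.8) has a unique solution. It is smooth and satisfies $\|y-x\|_\infty\le w$. Moreover:*

1. *$\partial_tU=\frac12\Delta_\Sigma f(t,y)$, $\ \nabla_xU=\nabla f(t,y)$, and $|\partial_aU|\le CL\varphi(t,y)$.*
2. *$T=\mathrm{Id}-aTRH$, and $TR$ is symmetric with $R/2\preceq TR\preceq2R$.*
3. *For $0\le s\le h$, the map $G_s(x)=\nabla f(t,y(x)+s\mathbf 1)$ satisfies the hypotheses of Proposition 4.3(2) with $Q(x)=CJ(t,y(x))$ and $\kappa\le C$. This $Q$ is regular at scale $h/C$.*

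**Lemma 4.8.** *Let $\max\{t_*,w^2L\}\le t\le1$, and let $y$ be as in Lemma 4.6. Then*

$$
\mathbb E|S\cdot\nabla\varphi(t,y)|\le Cg_*L/\sqrt t .
$$

*If also $t\ge1/2$, then $\mathbb E|\Delta_\Sigma\varphi(t,y)|\le Cg_*L$.*

Fix $a=\pm K\delta$ and $t\in[t_*,1)$, and evaluate all quantities at $y=y(t,x_t,a)$. Apply both parts of Proposition 4.3 to the sum $\sqrt{1-t}\,S$. For $0\le s\le h$ this gives

$$
\Big|\frac{\mathbb E[S\cdot G_s(x_t)]}{\sqrt{1-t}}-\mathbb E[\Sigma:(H_s-aH_sTRH)]\Big|\le C\delta\,\mathbb E\mathcal J. \tag{4.9}
$$

**The sign of the correction.** By Lemma 4.7 and (4.9) with $s=0$,

$$
\mathrm{sgn}(a)\,2\frac{d}{dt}\mathbb EU(t,x_t,a)\ge\frac{K\delta}2\,\mathbb E[\Sigma:HRH]-C\delta\,\mathbb E\mathcal J. \tag{4.10}
$$

The gain is nearly $\mathcal I$. Indeed, by Lemma 4.5(3),

$$
\mathcal I-\Sigma:HRH=\sum_j\frac{\gamma\,\mathcal I_j}{f_j+\gamma}\le\frac Ct\sum_j\sqrt{\gamma f_j}\,\log\frac e{\sqrt tf_j}\le Cd\sqrt\gamma\,t^{-5/4}\le C. \tag{4.11}
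$$

**Bounding $\mathcal J$ by $\mathcal I$.** We claim that

$$
\mathbb E\mathcal J\le4\,\mathbb E\mathcal I+Cg_*\big(w^{-2}\mathbf 1\{t\le w^2L\}+Lt^{-1/2}\big). \tag{4.12}
$$

First let $t\le w^2L$. Lemma 4.5 gives

$$
|\nabla^2\varphi[v]|=\Big|\sum_jv_j\nabla^2f_j[v,\mathbf 1]\Big|\le\frac12J[v]+\frac3{2w^2}\sum_jf_jv_j^2.
$$

Taking the trace against $\Sigma$ and using (4.7), we get $\mathcal J\le4\mathcal I+3\varphi/w^2$. Lemma 4.6 then gives (4.12).

If $t>w^2L$ and $t\ge1/2$, use (4.7) and Lemma 4.8.

In the remaining case, subtract (4.9) at $s=0$ from (4.9) at $s=K^2\delta$, and divide by $K^2\delta$. We have $G_s-G_0=\int_0^s\nabla\varphi(t,y+r\mathbf 1)\,dr$. By Lemmas 4.5(2) and 4.7(2),

$$
|\Sigma:(H_s-H)-s\Delta_\Sigma\varphi|\le Cs^2\mathcal J/h,\qquad|\Sigma:H_sTRH|\le C\mathcal J.
$$

Lemma 4.8 therefore yields $|\mathbb E\Delta_\Sigma\varphi|\le Cg_*L/\sqrt t+(C/K)\,\mathbb E\mathcal J$. For large $K$, (4.7) gives (4.12).

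**Integration.** For large $K$, (4.10)–(4.12) show that $\mathrm{sgn}(a)\,\mathbb EU(t,x_t,a)$ decreases by at most $C\delta g_*L$ between $t_*$ and $1$. We have $U=f$ when $a=0$. Integrating $\partial_aU$ and using Lemma 4.6 gives

$$
|\mathbb EU(t,x_t,a)-F(t)|\le CK\delta g_*L .
$$

The two signs of $a$ together yield

$$
|F(1)-F(t_*)|\le CK\delta g_*L. \tag{4.13}
$$

### 4.4 The case $t\le t_*$, and conclusion

Extending the correction down to $t=0$ would cost $\log(1/\delta)$. On the short interval $[0,t_*]$ we can afford powers of $d$, so we integrate in $t$ before applying Proposition 4.3. This gives the following bound.

**Lemma 4.9.** $\ |F(t_*)-F(0)|\le C\delta g_*$.

*Proof of Proposition 4.1.* Lemmas 4.6 and 4.9 and (4.13) give

$$
\rho\le CK\delta L(g+\rho/w)+Cgw\le CK^3\delta gL+C\rho/K^2.
$$

Choose $K$ large enough to absorb the last term. ∎

## Appendix A. Proof of Theorems

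Rescale so that $\sigma_k=1$, and replace $X_i$ by $(X_i,-X_i)\in\mathbb R^d$ with $d=2p$. This leaves $g$ unchanged and turns closed rectangles into lower orthants. Other rectangles follow by monotone limits.

We fold the ring into a line. Let

$$
B_k=\{i:(k-1)m<\min(i,n+1-i)\le km\},\qquad\xi_k=n^{-1/2}\sum_{i\in B_k}X_i.
$$

The map $i\mapsto\min(i,n+1-i)$ is $1$-Lipschitz for the cyclic distance. Hence the $\xi_k$ are $1$-dependent. Also $|B_k|\le2m$.

### A.1 Proof of Theorem 2.1

Proposition 4.1 extends to singular $\Sigma$. To see this, append an independent summand equal to $\varepsilon\le\delta$ times a vector of independent signs, and divide the sum by $\sqrt{1+\varepsilon^2}$. Then let $\varepsilon\to0$. The widths converge and the limiting Gaussian distribution function is continuous, so the bound passes to the limit.

The theorem follows with $\delta=2mB/\sqrt n$. ∎

### A.2 Proof of Theorem 2.2

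Put

$$
\delta=\frac{4mu}{\sqrt n},\qquad\beta=\frac1{u\sqrt n}\sum_i\mathbb E[\|X_i\|_\infty^2\mathbf 1\{\|X_i\|_\infty>u\}],\qquad\varepsilon=\delta L+\beta.
$$

We must show $\mu\le Cg\varepsilon$, and we may assume that $g\varepsilon$ is small.

Split each $X_i$ at $\|X_i\|_\infty=u$ and center both parts. This gives $\xi_k=\xi_k'+\xi_k''$ and $S=S'+S''$, with

$$
\|\xi_k'\|_\infty\le\delta,\qquad\sum_k\mathbb E\|\xi_k''\|_\infty\le2\beta,\qquad\max_j\mathrm{Var}[S_j'']\le2\delta\beta.
$$

**The Gaussian parts.** Let $(Z',Z'')$ be centered Gaussian with the covariance of $(S',S'')$, and let $Z=Z'+Z''$. Then $\mathbb E\|Z''\|_\infty\le C\sqrt{\delta\beta L}\le C\varepsilon$. So the coordinates of $Z'$ have standard deviations in $[1/2,2]$, and its standardized width is at most $Cg$. By A.1, the orthant distance between $S'$ and $Z'$ is at most $Cg\delta L$.

To compare $Z'$ with $Z$, write each as a sum of two independent halves and replace one half at a time, as in Jirak, Peer and Wu (2026, Lemma 2.4). Applying (4.6) to the unchanged half bounds the cost by $Cg\varepsilon$. Thus $S'$ is within $Cg\varepsilon$ of $Z$ in orthant distance.

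**Restoring the large parts in order of size.** Let $s=K\varepsilon$ and $r_i=2^is$. Put

$$
\vartheta_{k,0}=\xi_k''\mathbf 1\{\|\xi''_k\|_\infty\le s\},\qquad \vartheta_{k,i}=\xi_k''\mathbf 1\{r_{i-1}<\|\xi_k''\|_\infty\le r_i\}\quad(i\ge1).
$$

Starting from $S'$, add these vectors one at a time, in increasing order of $i$. Let $\rho_*$ be the supremum of the orthant distances from $Z$ of all the intermediate sums. Define

$$
\chi(x)=\min\{1,(1-\max_j(x_j-b_j)/s)_+\}.
$$

Consider the step that adds $\vartheta=\vartheta_{k,i}$ to an intermediate sum $T$. Every summand of $T$ has norm at most $2r_i$. Let $T^\circ$ be $T$ without the summands $k-1,k,k+1$. It is independent of $\vartheta$, and

$$
|\chi(T+\vartheta)-\chi(T)|\le\frac{2\|\vartheta\|_\infty}{r_i}\,\mathbf 1\{|\max_j(T^\circ-b)_j|\le8r_i\}.
$$

The event on the right implies $|\max_j(T-b)_j|\le14r_i$, so its probability is at most $Cgr_i+2\rho_*$. Summing over the steps, we find

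$$
|\mathbb E\chi(T)-\mathbb E\chi(S')|\le C\beta(g+\rho_*/s)
$$

for every intermediate sum $T$. By dominated convergence the same holds for $T=S$.

Together with (4.6), this gives $\rho_*\le CKg\varepsilon+C\rho_*/K$, and the same bound for $\mu$. Take $K$ large. ∎

## Appendix B. Proofs of Lemmas

### B.1 Proof of Lemma 4.4

(1) By considering $v\cdot\xi_i$, we may assume $d=1$ and $v=1$. For $|s|\le c/\delta$, apply both parts of Proposition 4.3 with $G(x)=e^{sx}$ and $Q(x)=Cs^2e^{sx}$. This gives

$$
|\mathbb E[Se^{sS}]-s\Sigma\,\mathbb Ee^{sS}|\le C\delta s^2\Sigma\,\mathbb Ee^{sS}.
$$

Hence $\log\mathbb Ee^{sS}\le s^2\Sigma$, and Chernoff's bound applies.

(2) By (4.2),

$$
\mathbb E\Big[\sum_{i\ge k}(v\cdot D_i)^2\Big|\mathcal F_k\Big]=(v\cdot D_k)^2+\mathrm{Var}[v\cdot S|\mathcal F_k]\le\Sigma[v]+C\delta^2\|v\|_1^2\equiv c_v.
$$

Expand $N[v]^r$ over ordered indices and condition successively. This gives $\mathbb EN[v]^r\le r!\,c_v^r$, which is Meyer's energy inequality. The same argument applies to $N'$.

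(3) We may assume $r\le1$. Let $\alpha=\sup_a\mathbb P(|S-a|\le r)/r^2<\infty$. By covering, a disc of radius $s\ge r$ has probability at most $C\alpha s^2$. Take

$$
G(x)=\frac{x-a}{r^2+|x-a|^2},\qquad Q(x)=\frac{C\,\mathrm{Id}}{(r^2+|x-a|^2)^{3/2}},\qquad\lambda_j=\tfrac12Q[u].
$$

Then (4.3) holds, and $Q$ is regular at scale $r/C$. The bound for discs gives $\mathbb E\,\mathrm{tr}\,Q(S)\le C\alpha/r$ and $\|G(S)\|_{L^{3/2}}\le C\sqrt\alpha$. Part (1) gives $\|S\|_{L^3}\le C$.

Since $\mathrm{div}\,G=2r^2/(r^2+|x-a|^2)^2$, Proposition 4.3 yields

$$
\alpha/2\le C\sqrt\alpha+C\alpha\delta/r .
$$

Thus $\alpha\le C$. ∎

### B.2 Proof of Lemma 4.5

Put $\pi_0(x)=(1+\sum_le^{x_l/h})^{-1}$, $\ \pi_j=e^{x_j/h}\pi_0$ and $\psi_j=\pi_0\pi_j/h$. Conditioning on $E_0$ shows that $1-f=\mathsf E\pi_0$, and so $f_j=\mathsf E\psi_j$. Here $\mathsf E$ denotes the expectation of a function evaluated at $x+\sqrt tZ-w\zeta\mathbf 1$. With the convention $z_0=0$,

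$$
\partial_z\log\psi_j=\frac{z_j-2\pi\cdot z}h,\qquad\partial_z^2\log\psi_j=-\frac2{h^2}\mathrm{Var}_\pi(z).
$$

(1) Take

$$
\mathsf P_{jl}=\frac13\mathbf 1\{j=l\}+\frac{2\,\mathsf E[\pi_0\pi_j\pi_l]}{3hf_j}.
$$

The first formula above bounds $\partial_lf_j$, and hence $I_j[z]\le9h^{-2}f_j\sum_l\mathsf P_{jl}z_l^2$. The second gives $-\partial_z^2f_j\le3h^{-2}f_j\sum_l\mathsf P_{jl}z_l^2$. The first two derivatives of the logistic density are bounded in absolute value by the density itself. This gives the bound on $J_j[\mathbf 1]$.

(2) By the theorem of Prékopa (1973), marginals of log-concave functions are log-concave. So $f_j$ is log-concave, that is, $\nabla^2f_j\preceq I_j$. This gives $I_j\preceq J_j$ and $\pm\nabla^2f_j\preceq J_j$.

Let $\|z\|_\infty=1/5$ and $\omega=z_j-2\pi\cdot z$. Then $|\omega|\le3/5$ and $|\partial_v^2\omega|\le\frac45h^{-2}\mathrm{Var}_\pi(v)$. Therefore $\partial_v^2\log(1+\omega)\le2h^{-2}\mathrm{Var}_\pi(v)$, and $\psi_j(1+\omega)$ is log-concave.

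By Prékopa's theorem again, $\tilde f=f_j+h\partial_zf_j$ is log-concave. Also $\tilde f\ge2f_j/5$. Hence

$$
\partial_v^2\tilde f\le\frac{(\partial_v\tilde f)^2}{\tilde f}\le5\Big(I_j[v]+\frac{h^2J_j[z]J_j[v]}{f_j}\Big)\le CJ_j[v].
$$

Applying this to $\pm z$ proves the bound on $\partial_z\nabla^2f_j$.

Each of $\partial_zI_j[u,v]$ and $\partial_vI_j[u,z]$ is a sum of three terms. Every such term is bounded by $(J_j[u]J_j[v]J_j[z]/f_j)^{1/2}$. Part (1) and the symmetry of $\nabla^3f_j$ then show that $J_j$ is regular at scale $h/C$. By Cauchy–Schwarz, so is $J$.

Regularity of $\mathrm{diag}(f_j)$ follows from (1), which gives $I[v]\le9h^{-2}\sum_jf_jv_j^2$. Finally, $\log\psi_j$ and $\log(\pi_0\pi_j\pi_l)$ are $C/h$-Lipschitz in the maximum norm. This proves the statement on shifts.

(3) Given $\tau$, the quantities $f_j$ and $W_{jl}$ are bounded by a univariate and a bivariate Gaussian density. Thus $f_j\le(2\pi t)^{-1/2}$ and $\Omega_{jl}\le(2\pi t)^{-1}$.

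Write $\Psi(t,x)=\mathbb E\Psi(t/2,x+\sqrt{t/2}\,Z)$, where the integrand is at most $\bar\Psi$. Gaussian integration by parts gives, for every $\lambda\ge0$,

$$
|\nabla\Psi|_\Sigma\le\sqrt{2/t}\,(\lambda\Psi+\bar\Psi e^{-\lambda^2/2}).
$$

Take $\lambda^2=2\log(\bar\Psi/\Psi)$. ∎

### B.3 Proof of Lemma 4.6

We have $\mathbb E\|\tau\|_\infty\le Cw$, so $\mathbb P(\|\tau\|_\infty>r)\le1/4$ for some $r=Cw$. Let $\mathsf D(b)=\mathbb P(S\le b)-\mathbb P(Z\le b)$. Then $F(1)-F(0)=\mathbb E\mathsf D(b+\tau)$.

If $\mathsf D(b)\ge0$, monotonicity and (4.6) give

$$
\mathbb E\mathsf D(b+r\mathbf 1+\tau)\ge\tfrac34\mathsf D(b)-Cgw-\tfrac14\rho .
$$

If $\mathsf D(b)<0$, shift by $-r\mathbf 1$ instead. Taking suprema proves the first claim.

The orthant distance between $\sqrt{1-t}\,S+\sqrt tZ$ and $Z$ is at most $\rho$. Conditioning on $\tau$ and using (4.6) therefore gives the second claim.

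For the third, $|\partial_{\mathbf 1}\varphi|\le\varphi/w$ implies $\varphi(t,y)\le(e/w)\{f(t,y+w\mathbf 1)-f(t,y)\}$. Now apply the second claim. ∎

### B.4 Proof of Lemma 4.7

By Lemma 4.5(1), $|aRH|\le3K^{-2}\mathsf P$ entrywise. So the map defining $y$ is a contraction in the maximum norm. Its fixed point is smooth by the implicit function theorem, and $T=(\mathrm{Id}+aRH)^{-1}$.

Since $f_j\le t_*^{-1/2}$, we have $|\log(f_j+\gamma)|\le500L$. Hence $\|y-x\|_\infty\le w$ for large $K$.

(1) In the total differential of $U$, the terms containing $df_j$ cancel. What remains is

$$
dU=\partial_tf\,dt+\nabla f\cdot dx+\sum_j\{f_j-\gamma\log(1+f_j/\gamma)-f_j\log(f_j+\gamma)\}\,da.
$$

(2) We have $TR=R^{1/2}(\mathrm{Id}+aR^{1/2}HR^{1/2})^{-1}R^{1/2}$. The symmetric matrix $aR^{1/2}HR^{1/2}$ is similar to $aRH$, so its spectrum lies in $[-1/2,1/2]$.

(3) Fix $x$, and evaluate $f_j$, $\mathsf P$ and $J_j$ at $y=y(x)$. Define

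$$
\Pi=\sum_{k\ge0}2^{-k}\mathsf P^k,\qquad\hat J_j=\sum_l\Pi_{lj}J_l.
$$

The row sums of $\Pi$ are at most $2$, $\ f_j\Pi_{jl}$ is symmetric, and $\mathsf P\Pi\le2\Pi$ entrywise. Also $J_j\preceq\hat J_j$ and $\sum_j\hat J_j\preceq2J$.

Let $\|x'-x\|_\infty\le9\delta$. In the rest of the proof, $T,R,H,H_s$ are evaluated at $y'=y(x')$. Both $y'$ and $y'+s\mathbf 1$ are within $2h$ of $y$. By Lemma 4.5, $|T|\le\Pi$ entrywise for large $K$.

For $u\in\mathbb R^d$, put $e=-aTRH_su$. Then $|e|\le C|a|\,\Pi\iota$ coordinatewise, where $\iota_l=(J_l[u]/f_l)^{1/2}$. Since $f_j\sum_l\Pi_{jl}\iota_l^2=\hat J_j[u]$, Cauchy–Schwarz and Lemma 4.5(1) give

$$
f_je_j^2\le Ca^2\hat J_j[u],\qquad J_j[e]\le C(a/h)^2\hat J_j[u].
$$

When $s=0$ we have $Tu=u+e$. Hence $J_j[Tv]\le C\hat J_j[v]$ for every $v$. Taking $x'=x$, this bound and the regularity of $J$ show that $Q$ is regular at scale $h/C$.

Write $\tilde z=Tz$ and $\tilde v=Tv$. Differentiating (4.8) twice gives $\partial_z\partial_vy=-aTR\chi$, where

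$$
\chi_j=\nabla^2f_j(y')[\tilde z,\tilde v]-(RH\tilde z)_j(H\tilde v)_j.
$$

Since $TR$ is symmetric, $u\cdot H_s\partial_z\partial_vy=e\cdot\chi$. Therefore

$$
u\cdot\partial_z\partial_vG_s(x')=\sum_j\tilde z_j\big\{\nabla^2f_j(y'+s\mathbf 1)[u,\tilde v]+\nabla^2f_j(y')[e,\tilde v]\big\}-\sum_je_j(RH\tilde z)_j(H\tilde v)_j.
$$

We have $|\tilde z|\le\Pi|z|$, $\ |RH\tilde z|\le Ch^{-1}\Pi|z|$, and $(H\tilde v)_j^2\le Cf_j\hat J_j[v]$. It follows that

$$
|u\cdot\partial_z\partial_vG_s(x')|\le C\sum_j(\Pi|z|)_j\sqrt{\hat J_j[u]\hat J_j[v]}.
$$

By Cauchy–Schwarz, (4.3) holds with $\lambda_l=C\sum_j\Pi_{jl}\hat J_j[u]$. These weights sum to at most $CJ[u]$. ∎

### B.5 Proof of Lemma 4.8

For $t\ge t_*/2$ and deterministic $y$, let

$$
\mathsf s(t,y)=\mathbb P\{0<\max_j(y+\sqrt tZ-\tau)_j\le\sqrt{t/L}\}.
$$

**A bound on the ridges.** We first show that

$$
\sum_{j<l}\theta_{jl}\Omega_{jl}\le CL\,\mathsf s(t,y)/t+1. \tag{B.1}
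$$

Condition on $\tau$. Write $Z_j=a_j\cdot Z_0$, with $Z_0$ standard Gaussian and $a_1,\dots,a_d$ linearly independent unit vectors. Let

$$
\mathcal K=\{z:a_j\cdot z\le(\tau_j-y_j)/\sqrt t\ \text{ for all }j\}.
$$

Let $o$ be the point of $\mathrm{span}(a_j,a_l)$ at which constraints $j$ and $l$ are equalities. Let $q_{jl}$ be the conditional probability of the other constraints, given these two equalities. The conditional value of $\Omega_{jl}$ is $q_{jl}e^{-|o|^2/2}/(2\pi t)$.

Put $\lambda=15\sqrt L$. The pairs with $|o|>\lambda$ contribute at most $1$ in total. For any other pair, consider the set of points

$$
z+\alpha a_j+\alpha'a_l,\qquad \alpha,\alpha'>0,\quad |\alpha a_j+\alpha'a_l|\le1/\lambda,
$$

with $z$ in the relative interior of the face of $\mathcal K$ where constraints $j$ and $l$ are active. The planar sector has area $\theta_{jl}/(2\lambda^2)$. So this set has Gaussian measure at least $c\lambda^{-2}\theta_{jl}q_{jl}e^{-|o|^2/2}$.

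These sets are disjoint, because $z$ is the nearest point of $\mathcal K$. They all lie in the event defining $\mathsf s$. Averaging over $\tau$ proves (B.1).

**A pointwise bound.** For any vector $v$,

$$
v\cdot\nabla\varphi=\sum_lv_l\,\partial_{\Sigma_l}f_l-\sum_{j<l}(1-\Sigma_{jl})(v_j+v_l)W_{jl}.
$$

Define

$$
[v]=\max_{j,l}\frac{|v_j+v_l|}{\sqrt{1+\Sigma_{jl}}+h\sqrt L},
$$

so that $\|v\|_\infty\le2[v]$. Lemma 4.5 gives

$$
\sum_l|\partial_{\Sigma_l}f_l|\le C\sqrt{L/t}\,(\varphi+1),\qquad h\sum_{j<l}W_{jl}\le3\varphi .
$$

Also $(1-\cos\theta)\sqrt{1+\cos\theta}\le\theta\sin\theta$. Thus (B.1) yields

$$
|v\cdot\nabla\varphi(t,y)|\le C[v]\,\Upsilon(t,y),\qquad\Upsilon\equiv\sqrt{L/t}\,(\varphi+1)+L\,\mathsf s/t\le e^{CL}. \tag{B.2}
$$

**Taking expectations.** For $t\ge w^2L$ and $y$ as in the lemma, Lemma 4.6 gives $\mathbb E\Upsilon(t,y)\le Cg_*\sqrt{L/t}$. By Lemma 4.4(1),

$$
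\mathbb P([S]>Cx\sqrt L)\le2d^2e^{-xL}\qquad(x\ge1).
$$

With the uniform bound on $\Upsilon$, this gives $\mathbb E([S]\Upsilon)\le C\sqrt L\,\mathbb E\Upsilon+1$. The first claim follows.

For $t\ge1/2$, let $Z'$ be an independent copy of $Z$. Gaussian integration by parts gives

$$
\Delta_\Sigma\varphi(t,y)=\sqrt{2/t}\;\mathbb E_{Z'}\big[Z'\cdot\nabla\varphi(t/2,\,y+\sqrt{t/2}\,Z')\big].
$$

Apply (B.2) at time $t/2$. The variable $[Z']$ obeys the same tail bound as $[S]$. After averaging over $Z'$, Lemma 4.6 applies at time $t$. This proves the second claim. ∎

### B.6 Proof of Lemma 4.9

Let

$$
\Phi(x)=\int_0^{t_*}f(t,\sqrt{1-t}\,x-b)\,\frac{dt}{2(1-t)}.
$$

Then $F(t_*)-F(0)=\mathbb E[\Delta_\Sigma\Phi(S)-S\cdot\nabla\Phi(S)]$. We apply Proposition 4.3 to $G=\nabla\Phi$. Below, $f_j$ and the associated forms are evaluated at $(t,\sqrt{1-t}\,x-b)$.

**A majorant for the third derivatives.** Put

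$$
\Gamma=\Sigma+h^2\mathrm{Id},\qquad|v|_*^2=\Gamma^{-1}[v],\qquad\Sigma^\perp=\Sigma-\Sigma_j\Sigma_j^\top,\qquad v^\perp=v-v_j\Sigma_j.
$$

Let $\mathcal I_j^\perp=\Sigma^\perp:I_j$ and $\mathcal J_j^\perp=\Sigma^\perp:J_j$. Since $vv^\top\preceq|v|_*^2\,\Gamma$, Lemma 4.5(1) gives

$$
v_j^2\le2|v|_*^2,\qquad J_j[v]\le C|v|_*^2(\mathcal J_j+f_j),\qquad J_j[v^\perp]\le C|v|_*^2(\mathcal J_j^\perp+f_j).
$$

Let $O_j=\{(\mathcal J_j+f_j)(\mathcal J_j^\perp+f_j)\}^{1/2}$. Then

$$
|\nabla^2f_j[v]-v_j^2\Delta_\Sigma f_j|=\big|\nabla^2f_j[v^\perp,v+v_j\Sigma_j]-v_j^2\,\Sigma^\perp:\nabla^2f_j\big|\le C|v|_*^2\,O_j.
$$

The term $\Delta_\Sigma f_j$ is essentially a time derivative:

$$
\frac{\sqrt{1-t}}2\Delta_\Sigma f_j=\frac d{dt}\big(\sqrt{1-t}\,f_j\big)+\frac{x\cdot\nabla f_j}2+\frac{f_j}{2\sqrt{1-t}}.
$$

The last two terms are bounded by $C(1+|x|_*)O_j$. Since $\nabla^2\partial_j\Phi=\frac12\int_0^{t_*}\sqrt{1-t}\,\nabla^2f_j\,dt$, we obtain $\pm\nabla^2\partial_j\Phi(x)\preceq Q_j(x)$, where

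$$
Q_j(x)[v]=\big(f_j|_{t=0}+f_j|_{t=t_*}\big)v_j^2+C(d+|x|_*)\,|v|_*^2\int_0^{t_*}O_j\,dt.
$$

Under shifts of maximum norm at most $9\delta$, each $Q_j$ changes by a factor of at most $C$. So (4.3) holds with $Q=C\sum_jQ_j$ and $\lambda_j=CQ_j[u]$.

The field $\mathrm{diag}(f_j)$ is regular at scale $h/C$. Both parts of Proposition 4.3 and Lemma 4.6 now give

$$
|F(t_*)-F(0)|\le C\delta\Big(g_*+\sum_j\int_0^{t_*}\mathbb E[\Theta\,O_j]\,dt\Big),\qquad\Theta\equiv(d+|S|_*)\,(\Gamma^{-1}:\bar N). \tag{B.3}
$$

Apply Lemma 4.4(1) and (2) to an orthonormal eigenbasis of $\Sigma$. This gives $\|\Theta\|_{L^{24}}\le Cd^3$.

**Two coordinates.** We claim that

$$
\mathbb E\,\Omega_{jl}(t,x_t)\le Cg_*t^{-1/3}. \tag{B.4}
$$

If $\sin\theta_{jl}\le ht^{-1/3}$, this follows from $W_{jl}\le3f_j/h$ and Lemma 4.6.

Otherwise let $\tilde S=(S_{(j)},\,(S_{(l)}-\Sigma_{jl}S_{(j)})/\sin\theta_{jl})$, where $S_{(j)}$ is the $j$-th coordinate of $S$. This is a $1$-dependent sum with identity covariance. Its summands are bounded by $2K^{-3}t^{1/3}$. Bounding $W_{jl}$ by a bivariate Gaussian density, we get

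$$
\mathbb E\,\Omega_{jl}\le t^{-1}\sup_a\mathbb E\exp\{-|\sqrt{1-t}\,\tilde S-a|^2/(2t)\}.
$$

By Lemma 4.4(3) with $r=t^{1/3}\ge\sqrt t$, and a covering of the plane by discs of that radius, the right side is at most $Ct^{-1/3}$. This proves (B.4).

**Bounding $O_j$.** Put $\ell=\log(e/t)$. The $j$-th row and column of $\Sigma^\perp$ vanish, and $\Sigma^\perp_{ll}=\sin^2\theta_{jl}$. Therefore

$$
\mathcal I_j^\perp\le\min\Big\{\mathcal I_j,\ \frac{|\nabla f_j|_\Sigma}{f_j}\sum_{l\ne j}\Omega_{jl}\Big\},\qquad|\Sigma^\perp:\nabla^2f_j|\le\sum_{l\ne j}|\nabla\Omega_{jl}|_\Sigma.
$$

Apply Lemma 4.5(3), using the first bound in the minimum when $f_j<\sqrt t$ and the second otherwise. This gives

$$
\mathcal J_j^\perp\le C\ell t^{-1/2}\sum_{l\ne j}(\Omega_{jl}+1).
$$

Gaussian integration by parts gives $\partial_{\Sigma_j}^2f_j\ge-f_j/t$. Hence

$$
\mathcal J_j-\mathcal J_j^\perp=J_j[\Sigma_j]\le2\mathcal I_j+f_j/t\le C\ell t^{-1}(f_j+1).
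$$

With (B.4) and Lemma 4.6, these bounds imply

$$
\mathbb E(\mathcal J_j^\perp+f_j)\le Cdg_*\ell t^{-5/6},\qquad\mathbb E(\mathcal J_j+f_j)\le Cdg_*\ell t^{-1},\qquad O_j\le Cd\ell t^{-3/2}.
$$

Thus $\mathbb EO_j\le Cdg_*\ell t^{-11/12}$. By Hölder's inequality,

$$
\mathbb E[\Theta O_j]\le\|\Theta\|_{L^{24}}(\mathbb EO_j)^{23/24}(\sup O_j)^{1/24}\le Cd^4g_*\ell\,t^{-271/288}\le Cd^4g_*t^{-19/20}.
$$

The sum in (B.3) is therefore at most $Cd^5g_*t_*^{1/20}\le Cg_*$. ∎
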